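\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[The Maximal Number of Hopf-Galois Structures]
{The Maximal Number of Hopf-Galois Structures in a Given Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


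\begin{abstract}
Let $\mu$ be the largest exponent in the prime factorisation of $n$.
We prove that a separable field extension of degree $n$, normal or
not, has at most $n^{(2/27+o(1))\mu^2}$ Hopf-Galois structures of any
given type, and at most $n^{(4/27+o(1))\mu^2}$ in total, as
$\mu\to\infty$. Both constants are best possible.
\end{abstract}

\maketitle

\section{Introduction}

In the Galois theory of Chase and Sweedler \cite{CS}, a Hopf algebra
takes over the role of the Galois group. Unlike the Galois group, it
is not determined by the field extension. Greither and Pareigis
\cite{GP} proved that the Hopf-Galois structures on a separable
extension $L/K$ of degree $n$ correspond to the regular permutation
groups normalised by a certain transitive group $\Gamma$, the Galois
group of the normal closure. (See \S\ref{background}.) The isomorphism
class $G$ of the regular group is the \emph{type} of the structure. A
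basic problem is to find the number $e(\Gamma,G)$ of structures of
type $G$, and their total number $e(\Gamma)$.

Exact answers are available when $n$ or the groups are suitably
restricted. Byott \cite{unique} found the Galois extensions with only
one structure, and Alabdali and Byott \cite{AB} calculated
$e(\Gamma,G)$ for all Galois extensions of squarefree degree. For
non-normal extensions there are results in special degrees, such as
\cite{BML,CrS,Dar}, and computations in small degrees \cite{DOB}. The
numbers become very large when a high power of a prime divides $n$.
Childs \cite{Ch15} showed that, if $\Gamma$ and $G$ are both elementary
abelian of odd order $p^m$, then $\log_p e(\Gamma,G)$ is asymptotic to
$\frac{2}{27}m^3$. In that case the structures come from commutative
nilpotent algebras, whose enumeration is treated in \cite{KP,Poonen,BM}.

Here we determine the largest possible size of $e(\Gamma,G)$ and of
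$e(\Gamma)$, to leading order in the exponent, with no hypothesis on
the degree, the Galois group or the type. The result is Theorem
\ref{main}. It shows that no separable extension and no type can
improve on the growth rate found by Childs, and that the exponent
doubles when all types are counted together. It is the analogue for
Hopf-Galois structures of the theorems of Higman, Sims and Pyber
\cite{Higman,Sims,Pyber} on the number of groups of order $n$. To our
knowledge, no upper bound with the correct constant has been published
for either quantity.

The main step is the case of prime-power degree, in \S\S\ref{affine}
and \ref{ppower}. It is elementary, and rests on a bound for the number
of generators of a submodule of a permutation module (Proposition
\ref{relations}). The general case is reduced to this one in
\S\S\ref{holomorph} and \ref{counting}, using results which depend on
the classification of finite simple groups. The examples in
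\S\ref{example} give the lower bounds, and \S\ref{special} contains some
consequences. We take two ideas from group enumeration. One is to
single out a small set of elements which accounts for a large part of
the structure, as Sims does in \cite{Sims}. The other is to show that
little freedom remains once the Sylow subgroups have been dealt with,
as Pyber does in \cite{Pyber}.

For Galois extensions the problem can be expressed in terms of skew
braces; see the appendix to \cite{SV}. We do not use that language,
since it does not cover non-normal extensions. These present an extra
difficulty: in degree $p^m$, the logarithm of $|\Gamma|$ can be
quadratic in $m$, so that one cannot afford to work through a
composition series of $\Gamma$ at a fixed cost per step.

\section{Notation and main result}\label{statement}

Let $n>1$, and write
$$ n=\prod_p p^{m_p}, \qquad \mu=\max_p m_p, \qquad
   \Pi(n)=\prod_p p^{m_p^3}. $$
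Then $\Pi(n)\leq n^{\mu^2}$, with equality when $n$ is a prime power.
All implied constants in this paper are absolute.

Let $L/K$ be a separable extension of degree $n$ with normal closure
$E$. We regard $\Gamma=\Gal(E/K)$ as a transitive group of permutations
of the set $X=\Gamma/\Gal(E/L)$. The numbers $e(\Gamma,G)$ and
$e(\Gamma)$ depend only on this permutation group.

\begin{theorem}\label{main}
There is an absolute constant $C$ for which the following hold.
\begin{itemize}
\item[(i)] For every separable extension of degree $n$ and every group
$G$ of order $n$,
$$ e(\Gamma,G)\leq \Pi(n)^{2/27}\,n^{C\mu^{7/4}}, \qquad
   e(\Gamma)\leq \Pi(n)^{4/27}\,n^{C\mu^{7/4}}. $$
\item[(ii)] For a Galois extension whose group $\Gamma$ is the abelian
group of order $n$ and squarefree exponent,
$$ e(\Gamma,\Gamma)\geq \Pi(n)^{2/27}\,n^{-\mu}, \qquad
   e(\Gamma)\geq \Pi(n)^{4/27}\,n^{-\mu}. $$
\end{itemize}
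\end{theorem}

\begin{remark}
Extensions as in (ii) exist over $\mathbb{Q}$ for every $n$. In
particular, the largest values of $e(\Gamma,G)$ and $e(\Gamma)$ in
degree $p^m$ are
$$ p^{\frac{2}{27}m^3+O(m^{11/4})} \quad\mbox{and}\quad
   p^{\frac{4}{27}m^3+O(m^{11/4})}, $$
uniformly in $p$. The theorem is sharp as $\mu\to\infty$. For bounded
$\mu$, as in \cite{AB}, it gives a bound polynomial in $n$ but does not
identify the best exponent.
\end{remark}

\section{Background on Hopf-Galois structures and finite groups}
\label{background}

A Hopf-Galois structure on $L/K$ is a cocommutative $K$-Hopf algebra
$\mathcal H$, with an action making $L$ an $\mathcal H$-module algebra,
such that the induced map $L\otimes_K\mathcal H\to\mathrm{End}_K(L)$ is
bijective. By \cite{GP}, these structures, taken up to isomorphism, are
in bijection with the regular subgroups $N$ of $\Perm(X)$ normalised by
$\Gamma$. So, for any transitive $\Gamma\leq\Perm(X)$, we let
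$e(\Gamma)$ be the number of such $N$, and $e(\Gamma,G)$ the number with
$N\cong G$.

The holomorph $\Hol(G)=G\rtimes\Aut(G)$ consists of the permutations
$$ [a,\alpha]\colon g\mapsto a\,\alpha(g)
   \qquad (a\in G,\ \alpha\in\Aut(G)) $$
of $G$. It is the normaliser of the group of left translations, which we
identify with $G$. Fix a point $o\in X$. We use Byott's translation
\cite{unique} in the following form.

\begin{definition}
A \emph{chart} of type $G$ for $\Gamma$ is a bijection
$\delta\colon X\to G$ such that $\delta(o)=1$ and
$\delta\Gamma\delta^{-1}\leq\Hol(G)$. We write $c(\Gamma,G)$ for the
number of charts.
\end{definition}

A chart gives homomorphisms $\beta\colon\Gamma\to\Hol(G)$ and
$\lambda\colon\Gamma\to\Aut(G)$, where
$$ \beta(\gamma)=\delta\gamma\delta^{-1}
   =[\delta(\gamma o),\lambda(\gamma)]. $$
In particular, $\beta$ determines $\delta$. If $N$ is a regular subgroup
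normalised by $\Gamma$ and $f\colon N\to G$ is an isomorphism, then
$\delta(\nu o)=f(\nu)$ defines a chart with $N=\delta^{-1}G\delta$.
Hence
\begin{equation}\label{e-c}
  e(\Gamma,G)\leq c(\Gamma,G).
\end{equation}

We quote four results. None of them is needed before \S\ref{holomorph}.

\begin{theorem}[Tracey \cite{Tracey}]\label{tracey}
A transitive group of degree $n$ with no proper transitive subgroup can
be generated by $\mu+1$ elements.
\end{theorem}

Applied to a regular action, this shows that any group $G$ of order $n$
can be generated by $\mu+1$ elements. Thus
\begin{equation}\label{hol-size}
  |\Hol(G)|\leq n^{\mu+2}.
\end{equation}

\begin{theorem}[Jaikin-Zapirain and Pyber {\cite[Proposition 6.1]{JP}}]
\label{jp}
The irreducible subgroups of $\GL_w(\Fp)$ that can be generated by $d$
elements fall into at most $p^{O(wd)}$ conjugacy classes.
\end{theorem}

\begin{theorem}[Collins \cite{Collins}; see also
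{\cite[Theorem 12.1]{Weis}}]\label{collins}
An irreducible subgroup $R$ of $\GL_w(\Fp)$ has normal subgroups
$A\leq R_0$ such that $A$ is abelian of order prime to $p$, the group
$R_0/A$ is a (possibly empty) direct product of nonabelian simple groups
of Lie type in characteristic $p$, and $|R:R_0|\leq(2w)^{O(w)}$.
\end{theorem}

\begin{theorem}[Sims \cite{Sims}, Pyber \cite{Pyber}]\label{pyber}
There are at most $p^{\frac{2}{27}m^3+O(m^{8/3})}$ groups of order $p^m$,
and at most $n^{O(\mu)}$ groups of order $n$ with given Sylow subgroups,
up to isomorphism.
\end{theorem}

We also use two standard facts about a nonabelian finite simple group
$T$. It can be generated by two elements, so that
\begin{equation}\label{aut-simple}
  |\Aut(T^k)|=|\Aut(T)|^k\,k!\leq|T^k|^{2+\log_2k}.
\end{equation}
If $T$ is of Lie type in characteristic $p$, then the order formulae show
that $|T|$ is at most the cube of its $p$-part.

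\section{Affine functions on $X$}\label{affine}

In this section and the next, $|X|=p^m$ with $m\geq1$, and $\Gamma$ is a
transitive $p$-subgroup of $\Perm(X)$. Any subgroup of $\Gamma$ can be
joined to $\Gamma$ by a chain of subgroups, each normal of index $p$ in
the next. Such a chain may be long, but the orbit of $o$ grows at no more
than $m$ of its steps. We arrange our estimates so that only these steps
contribute.

We begin with the module form of Schreier's bound.

\begin{lemma}\label{schreier}
Let $\Delta$ be a finite group generated by $s$ elements. A submodule $V'$
of codimension $e$ in a cyclic $\Fp\Delta$-module $V$ can be generated by
$se+1$ elements.
\end{lemma}
\begin{proof}
Let $v$ generate $V$, let $v_1,\ldots,v_e$ be a basis of a vector space
complement to $V'$, and let $\rho\colon V\to V'$ be the corresponding
projection. Let $V''\subseteq V'$ be the submodule generated by $\rho(v)$
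and the $\rho(\sigma v_i)$, where $\sigma$ runs through the generators of
$\Delta$. The span of $V''$ and the $v_i$ is a submodule containing $v$.
So it is $V$, and $V''=V'$.
\end{proof}

For $Y\subseteq X$, write $\Fp Y$ for the vector space with basis $Y$.

\begin{proposition}\label{relations}
Let $\pi\colon\Fp X\to M$ be a surjection of $\Fp\Gamma$-modules with
kernel $I$. Let $\Gamma_0\leq\Gamma$ be generated by $s$ elements, and let
the span $M_0$ of $\pi(\Gamma_0o)$ have codimension $\ell$ in $M$. Then $I$
can be generated, as an $\Fp\Gamma$-module, by at most
$$ \tfrac12\ell^2+(s+1)\dim M+m+1 $$
elements.
\end{proposition}
\begin{proof}
For $\Gamma_0\leq\Delta\leq\Gamma$, let $M_\Delta$ and $I_\Delta$ be the
image and kernel of the restriction of $\pi$ to $\Fp(\Delta o)$, and put
$b_\Delta=\dim M_\Delta/M_0$. By Lemma \ref{schreier}, the
$\Gamma_0$-module $I_{\Gamma_0}$ needs at most $s\dim M_0+1$ generators.

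Take a chain from $\Gamma_0$ to $\Gamma$ as above, and consider one step
$\Delta<\Delta'=\langle\Delta,\gamma\rangle$. Put $Y=\Delta o$. If
$\Delta'o=Y$, then $I_{\Delta'}=I_\Delta$. Otherwise, we claim that
$I_{\Delta'}$ is generated as a $\Delta'$-module by $I_\Delta$ and at most
\begin{equation}\label{step}
  1+(s+1+b_\Delta)(b_{\Delta'}-b_\Delta)
\end{equation}
further elements.

In this case $\Delta'o$ is the disjoint union of the $\Delta$-orbits
$\gamma^iY$ for $0\leq i<p$. Define $\Delta$-modules
$$ J_i=I\cap\Fp(Y\cup\cdots\cup\gamma^iY), \qquad
   N_i=M_\Delta+\cdots+\gamma^iM_\Delta, $$
so that $J_0=I_\Delta$ and $J_{p-1}=I_{\Delta'}$. For $i\geq1$, map an
element of $J_i$ to the image under $\pi$ of its component in
$\Fp(\gamma^iY)$. This is a homomorphism of $\Delta$-modules, with kernel
$J_{i-1}+\gamma^iI_\Delta$ and image
$$ L_i=\gamma^iM_\Delta\cap N_{i-1}. $$
It therefore suffices to supply lifts of generators of each $L_i$. The
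codimension of $L_i$ in $\gamma^iM_\Delta$ is $e_i=\dim N_i/N_{i-1}$, and
$\sum_ie_i=b_{\Delta'}-b_\Delta$.

Suppose that $e_i\geq1$. Then $\gamma^{-i}L_i$ is a $\Delta$-submodule of
$M_\Delta$. Its intersection with $M_0$ is a $\Gamma_0$-submodule, which
has codimension at most $e_i$ in the cyclic module $M_0$ and codimension
at most $b_\Delta$ in $\gamma^{-i}L_i$. By Lemma \ref{schreier},
$\gamma^{-i}L_i$ needs at most
$$ se_i+1+b_\Delta\leq(s+1+b_\Delta)e_i $$
generators. As $\gamma$ normalises $\Delta$, the same is true of $L_i$.

One more element deals with all the indices for which $e_i=0$. Let $h$ be
the least such index, if there is one. Then some $u\in J_h$ has component
$\gamma^ho$ in $\Fp(\gamma^hY)$. For $h\leq i<p$, the element
$\gamma^{i-h}u$ lies in $J_i$ and maps to $\pi(\gamma^io)$, which generates
the whole $\Delta$-module $\gamma^iM_\Delta$. This proves the claim.

There are at most $m$ steps at which the orbit grows, and
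$$ b_\Delta(b_{\Delta'}-b_\Delta)\leq
   \tfrac12(b_{\Delta'}^2-b_\Delta^2). $$
So the sum of (\ref{step}) over these steps is at most
$m+(s+1)\ell+\frac12\ell^2$. The result follows, since
$\dim M_0+\ell=\dim M$.
\end{proof}

Now fix a chart $\delta\colon X\to G$. Let $\cA$ be the space of
\emph{affine functions}
$$ X\to\Fp,\qquad x\mapsto\chi(\delta(x))+a
   \qquad(\chi\in\Hom(G,\Fp),\ a\in\Fp). $$
It is stable under $\Gamma$, and $\dim\cA\leq m+1$. For
$\varphi\colon X\to\Fp$, put $D_\gamma\varphi=\varphi\circ\gamma-\varphi$,
and define
$$ \cQ(\delta)=\{\varphi\colon X\to\Fp \ :\ D_\gamma\varphi\in\cA
   \mbox{ for all }\gamma\in\Gamma\}. $$
We will see in Lemma \ref{difference} that this space controls the ways
of varying $\delta$. For a subset $S$ of $\Gamma$, let $G_S$ be the
subgroup of $G$ generated by $\delta(\langle S\rangle o)$.

\begin{corollary}\label{dimQ}
If $|G:G_S|=p^\ell$, then
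$$ \dim\cQ(\delta)\leq\tfrac12\ell^2+(|S|+3)(m+1). $$
\end{corollary}
\begin{proof}
View functions on $X$ as linear forms on $\Fp X$. Let $I$ be the
annihilator of $\cA$, so that $M=\Fp X/I$ is dual to $\cA$. Each
$\varphi\in\cQ(\delta)$ restricts to a $\Gamma$-invariant form on $I$, and
the restriction is zero only if $\varphi\in\cA$. Thus
$\dim\cQ(\delta)/\cA$ is at most the number of generators of $I$.

Apply Proposition \ref{relations} with $\Gamma_0=\langle S\rangle$. The
codimension of $M_0$ is the dimension of the space of affine functions
vanishing on $\Gamma_0o$. These correspond to the homomorphisms $G\to\Fp$
which are trivial on $G_S$, so the codimension is at most $\ell$.
\end{proof}

\begin{lemma}\label{rigid}
If $G_S=G$, then the space of $\langle S\rangle$-invariant functions in
$\cQ(\delta)$ has dimension at most $m+1$.
\end{lemma}
\begin{proof}
Let $\Delta<\Delta'=\langle\Delta,\gamma\rangle$ be a step in a chain from
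$\langle S\rangle$ to $\Gamma$, and let $\varphi\in\cQ(\delta)$ be
$\Delta$-invariant. Since $\gamma$ normalises $\Delta$, the affine
function $D_\gamma\varphi$ is $\Delta$-invariant. It is therefore constant
on $\langle S\rangle o$, and hence on $X$, because $G_S=G$. So $\varphi$
is $\Delta'$-invariant if and only if $\varphi(\gamma o)=\varphi(o)$. This
is one linear condition, and it holds automatically unless the orbit of
$o$ grows. Thus at most $m$ conditions force $\varphi$ to be
$\Gamma$-invariant, that is, constant.
\end{proof}

\section{Charts of prime-power degree}\label{ppower}

\begin{theorem}\label{p-case}
Let $\Gamma$ be a transitive $p$-group of degree $p^m$, and let $G$ be any
group of order $p^m$. Then
$$ c(\Gamma,G)\leq p^{\frac{2}{27}m^3+O(m^{11/4})}. $$
\end{theorem}

We may assume that a chart exists, so that
$|\Gamma|\leq|\Hol(G)|\leq p^{m^2+m}$. For each $x\in X$, fix an element
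of $\Gamma$ taking $o$ to $x$. Put $t=\lceil m^{1/4}\rceil$, and fix a
partition of $\{1,\ldots,m\}$ into at most $t^2$ intervals, each of size at
most $t^2$. To each chart $\delta$ we attach a \emph{label}, made up of
the following three items.

\begin{itemize}
\item[(a)] As $G\rtimes\lambda(\Gamma)$ is a $p$-group, there is a
$\lambda(\Gamma)$-invariant central series
$$ G=Z_0>Z_1>\cdots>Z_m=1 $$
with factors of order $p$. Choose $z_k\in Z_{k-1}\setminus Z_k$ and put
$x_k=\delta^{-1}(z_k)$. We record the $z_k$, which determine the series,
and the $x_k$. Let $\tau_k$ be the fixed element of $\Gamma$ with
$\tau_ko=x_k$.
\item[(b)] Choose $S\subseteq\Gamma$ to maximise $\log_p|G_S|-t|S|$. We
record $S$ and $G_S$. Comparison with the empty set gives $|S|\leq m/t$.
\item[(c)] For $1\leq i,j\leq m$, let $H_{ij}=G_{S\cup T}$, where $T$
consists of the $\tau_k$ with $k$ in the same interval as $i$ or $j$. We
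record the subgroups $H_{ij}$.
\end{itemize}
Since $|T|\leq2t^2$ in (c), the choice of $S$ gives
\begin{equation}\label{Hij}
  G_S\leq H_{ij}, \qquad |H_{ij}:G_S|\leq p^{2t^3}.
\end{equation}
Moreover, $\delta(\tau_ix_j)=\delta(\tau_i\tau_jo)\in H_{ij}$.

\begin{lemma}\label{labels}
There are at most $p^{O(m^{11/4})}$ labels.
\end{lemma}
\begin{proof}
There are at most $p^{2m^2}$ possibilities in (a), and $p^{O(m^3/t)}$ in
(b). In (c) there is one subgroup for each of at most $t^4$ pairs of
intervals. By (\ref{Hij}), it is generated by $G_S$ and $2t^3$ further
elements. This gives at most $p^{2mt^7}$ possibilities.
\end{proof}

\begin{lemma}\label{difference}
Let $\delta$, $\delta'$ be charts with the same label which agree modulo
$Z_{k-1}$. Define $\varphi\colon X\to\Fp$ by
$$ \delta'(x)\equiv\delta(x)z_k^{\varphi(x)}\pmod{Z_k}. $$
Then $\varphi\in\cQ(\delta)$.
\end{lemma}
\begin{proof}
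For each $i$, the fibres of $\delta$ modulo $Z_i$ form a system of blocks
for $\Gamma$. The stabiliser of the block containing $o$ is generated by
the stabiliser of $o$ and $\tau_{i+1},\ldots,\tau_m$, since each of these
block stabilisers has index $p$ in the next larger one. So the block
system depends only on the label.

Put $\bar G=G/Z_k$ and $z=z_kZ_k$, and let $\bar\beta$, $\bar\beta'$ be the
actions of $\Gamma$ on $\bar G$ given by the two charts. By the previous
paragraph, there is a permutation $\theta$ of $\bar G$ taking
$\delta(x)Z_k$ to $\delta'(x)Z_k$ for all $x$. It satisfies
$\theta\bar\beta(\gamma)=\bar\beta'(\gamma)\theta$, and it fixes $1$ and
$z$. Write $\theta(g)=gz^{f(g)}$, so that $\varphi(x)=f(\delta(x)Z_k)$.

Let $\zeta$ be multiplication by $z$. As $z$ is central, and a $p$-group of
automorphisms preserving $\langle z\rangle$ must fix $z$, the map $\zeta$
commutes with both actions of $\Gamma$. Thus $\theta\zeta$ and
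$\zeta\theta$ both intertwine the transitive actions $\bar\beta$ and
$\bar\beta'$. They agree at $1$, so they are equal. Hence $f(gz)=f(g)$, and
for $\gamma\in\Gamma$ we obtain
$$ \bar\beta'(\gamma)(g)=\bar\beta(\gamma)(g)\,z^{\psi(g)}, \qquad
   \mbox{where }\psi(g)=f(\bar\beta(\gamma)(g))-f(g). $$
If $\bar\beta(\gamma)=[a,\alpha]$ and $\bar\beta'(\gamma)=[a',\alpha']$,
this gives $\alpha'(g)=\alpha(g)z^{\psi(g)-\psi(1)}$. So $\psi-\psi(1)$ is a
homomorphism, which means that $D_\gamma\varphi\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{p-case}]
By Lemma \ref{labels}, it suffices to count the charts with a given label.
We do this modulo $Z_1,Z_2,\ldots,Z_m$ in turn. Suppose that the reduction
modulo $Z_{k-1}$ is given, and fix one chart $\delta$ having this reduction
and the given label. The possible reductions modulo $Z_k$ correspond to
distinct functions $\varphi\in\cQ(\delta)$, as in Lemma \ref{difference}.

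Say that a subgroup $H$ of $G$ \emph{covers} $k$ if
$H\cap Z_{k-1}\not\leq Z_k$. Then $H$ covers exactly $\log_p|H|$ indices.
Let $|G:G_S|=p^\ell$.

For the $m-\ell$ indices covered by $G_S$, we use Corollary \ref{dimQ}.
Their total contribution to the exponent of $p$ is at most
\begin{equation}\label{covered}
  (m-\ell)\left(\tfrac12\ell^2+(|S|+3)(m+1)\right)
  \leq\tfrac{2}{27}m^3+O(m^3/t),
\end{equation}
since $(m-\ell)\ell^2\leq\frac{4}{27}m^3$ for $0\leq\ell\leq m$.

Now let $k$ be an index not covered by $G_S$, and let $n_k$ be the number
of pairs $(i,j)$ such that $H_{ij}$ covers $k$. Each of our functions
$\varphi$ vanishes at $o,x_1,\ldots,x_m$. If $H_{ij}$ does not cover $k$,
then $\varphi$ also vanishes at $\tau_ix_j$, because
$$ \delta(\tau_ix_j)^{-1}\delta'(\tau_ix_j)\in H_{ij}\cap Z_{k-1}\leq Z_k. $$
Let $\cQ_k$ be the subspace of $\cQ(\delta)$ defined by these vanishing
conditions. Suppose that $\varphi\in\cQ_k$ vanishes at $\tau_ix_j$ for the
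other $n_k$ pairs as well. Then each affine function $D_{\tau_i}\varphi$
vanishes at $o,x_1,\ldots,x_m$. The elements $\delta(x_j)=z_j$ generate
$G$, so $D_{\tau_i}\varphi=0$ for all $i$. By Lemma \ref{rigid}, applied to
$\{\tau_1,\ldots,\tau_m\}$, we conclude that
$$ \dim\cQ_k\leq n_k+m+1. $$
By (\ref{Hij}), each $H_{ij}$ covers at most $2t^3$ indices not covered by
$G_S$. So these indices contribute at most $2t^3m^2+m(m+1)$ to the exponent.
Adding this to (\ref{covered}) completes the proof.
\end{proof}

\section{The holomorph of an arbitrary group}\label{holomorph}

We now allow $n$ to be arbitrary. Throughout this section, $\Gamma$ is a
transitive group of degree $n$ generated by $d=\mu+1$ elements, and $G$ is a
group of order $n$ for which a chart exists. In particular,
$|\Gamma|\leq n^{\mu+2}$ by (\ref{hol-size}). We fix a series
\begin{equation}\label{series}
  1=G_0<G_1<\cdots<G_r=G
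\end{equation}
of normal subgroups of $G$, with factors $W_i=G_i/G_{i-1}$. A chart is
\emph{adapted} to (\ref{series}) if each $G_i$ is $\lambda(\Gamma)$-invariant
and no further $\lambda(\Gamma)$-invariant normal subgroup can be inserted.
An adapted chart gives homomorphisms $\lambda_i\colon\Gamma\to\Aut(W_i)$. We
first count these, and then count the charts giving rise to them.

\begin{proposition}\label{actions}
At most $n^{O(\mu^{3/2})}$ tuples $(\lambda_1,\ldots,\lambda_r)$ arise from
adapted charts.
\end{proposition}
\begin{proof}
We may assume that there is an adapted chart, so that each $W=W_i$ is
characteristically simple. If $W=T^k$ with $T$ nonabelian simple, then
$k\leq\mu$. By (\ref{aut-simple}), the number of choices for $\lambda_i$ is
at most $|\Aut(W)|^d\leq|W|^{O(\mu^{3/2})}$. The same bound holds if $W$ is
elementary abelian of order $p^w$ with $w\leq\mu^{1/2}$, since
$|\GL(W)|\leq|W|^w$.

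In the remaining case, $W$ is elementary abelian of order $p^w$ with
$\mu^{1/2}<w\leq\mu$. We claim that there are at most
\begin{equation}\label{large-w}
  |W|^{O(\mu^{3/2})}(\log_2|\Gamma|)^{w^2}
\end{equation}
choices for $\lambda_i$. Let $B$ be the image of $G$ in $\GL(W)$. The group
$R=B\lambda_i(\Gamma)$ is irreducible, has $B$ as a normal subgroup, and can
be generated by $2d$ elements. By Theorem \ref{jp}, and allowing for
conjugates, there are $|W|^{O(\mu)}$ possibilities for $R$. Fix one, and take
$A\leq R_0$ as in Theorem \ref{collins}. As $A$ spans a commutative semisimple
algebra of endomorphisms of $W$, we have $|A|\leq|W|$. Write
$$ R_0/A=M_0\times M_1\times\cdots\times M_h, $$
where $M_0=(BA\cap R_0)/A$ and $M_1,\ldots,M_h$ are minimal normal subgroups of
$R/A$. The group $M_0$ is a section of $G$, so the $p$-part of its order is at
most $p^\mu$. Therefore
$$ |M_0|\leq p^{3\mu}\leq|W|^{3\mu^{1/2}}. $$
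Each simple factor of $R_0/A$ has order divisible by $p$, so there are at most
$w^2$ such factors.

For $j\geq1$, put $R_j=R/C_R(M_j)$. Then $M_j$ is the unique minimal normal
subgroup of $R_j$, and its centraliser in $R_j$ is trivial. Hence
$|\Aut(R_j)|\leq|\Aut(M_j)|$. The normal subgroups $BA/A$ and $M_j$ of $R/A$
intersect trivially, so $B$ centralises $M_j$. Thus $\lambda_i$ induces a
surjection $\Gamma\to R_j$, whose kernel is the centraliser of a chief factor
of $\Gamma$. By the Jordan-H\"older theorem, there are at most
$\log_2|\Gamma|$ such centralisers. Using (\ref{aut-simple}), the number of
choices for all $h$ surjections is at most
$$ \prod_{j=1}^h|\Aut(M_j)|\log_2|\Gamma|
   \leq|\GL(W)|^{2+2\log_2w}(\log_2|\Gamma|)^{w^2}. $$
There are at most $|R:R_0|^d\leq|W|^{O(\mu\log2\mu)}$ choices for $\lambda_i$
modulo $R_0$. These choices determine $\lambda_i$ modulo
$R_0\cap\bigcap_{j\geq1}C_R(M_j)$, a group of order $|A||M_0|$. They therefore
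leave at most $(|A||M_0|)^d\leq|W|^{O(\mu^{3/2})}$ possibilities for
$\lambda_i$. This proves (\ref{large-w}).

It remains to bound the product of the logarithmic factors. Put $y=\log_2n$ and
$\Omega=\sum_pm_p$, so that $\mu\leq\Omega\leq y$. Then
$\log_2|\Gamma|\leq(2y)^2$, and the sum of the exponents $w^2$ is at most
$\mu\Omega$. If the prime factors of $n$ are listed in increasing order with
multiplicity, then the $j$th is at least $j/\mu$. So $\Omega!\leq n\mu^\Omega$,
and
$$ (2y)^\Omega\leq\exp(2y)\,\Omega!\leq n^{4+\log_2\mu}. $$
The product in question is thus at most
$(2y)^{2\mu\Omega}\leq n^{O(\mu\log2\mu)}$.
\end{proof}

\begin{lemma}\label{lifting}
Let $P$ be a Sylow $p$-subgroup of $\Gamma$, and let $V$ be a normal
$p$-subgroup of a finite group $H$. At most $|V|$ homomorphisms $\Gamma\to H$
have a given reduction modulo $V$ and a given restriction to $P$.
\end{lemma}
\begin{proof}
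By induction, applied to $H/Z(V)$, we may assume that $V$ is abelian. Any such
homomorphism differs from a fixed one by a $1$-cocycle $\Gamma\to V$ which is
trivial on $P$. Restriction $H^1(\Gamma,V)\to H^1(P,V)$ is injective, so this
cocycle is one of at most $|V|$ coboundaries.
\end{proof}

Let $c(p^m)$ be the largest number of charts of one type for a transitive
$p$-group of degree $p^m$.

\begin{proposition}\label{sylow}
The number of adapted charts giving a fixed tuple
$(\lambda_1,\ldots,\lambda_r)$ is at most
$$ n^{O(\mu)}\prod_{p\mid n}c(p^{m_p}). $$
\end{proposition}
\begin{proof}
Let $\Lambda$ be the group of automorphisms of $G$ preserving each $G_i$, and
let $\Sigma$ be the normal subgroup of $\Lambda$ acting trivially on every
$W_i$. Let $F$ consist of the elements of $G$ whose inner automorphisms lie in
$\Sigma$. Then $F$ is $\Lambda$-invariant. Also $[G,\Sigma]\leq F$, since
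$\Lambda$ contains the inner automorphisms. So $U=F\rtimes\Sigma$ is normal in
$H=G\rtimes\Lambda$.

The stability group $\Sigma$ of a normal series is nilpotent, and $U$
centralises the factors of the series $F\cap G_i$. Hence $U$ is nilpotent. For
each prime $p$, write
$$ U=U_p\times U_{p'}, \qquad U_p=F_p\rtimes\Sigma_p, \qquad
   U_{p'}=F_{p'}\rtimes\Sigma_{p'}, $$
where the subscripts indicate $p$-parts and $p'$-parts. Both direct factors are
normal in $H$, so
\begin{equation}\label{comm}
  [G,\Sigma_p]\leq F_p, \qquad [G,\Sigma_{p'}]\leq F_{p'}.
\end{equation}
In particular, $U_p=1$ unless $p\mid n$.

An adapted chart is determined by $\beta\colon\Gamma\to H$. Since
$H/U=(G/F)\rtimes(\Lambda/\Sigma)$, the $\lambda_i$ leave at most $n^d$
possibilities for the reduction $\bar\beta$ of $\beta$ modulo $U$. Fix
$\bar\beta$. This fixes the action of $\Gamma$ on $G/F$, and hence the
reduction of $\delta$ modulo $F$. We will show that, for each $p\mid n$ and with
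$m=m_p$, there are at most
\begin{equation}\label{one-prime}
  p^{(2d+1)m}\,|U_p|\,c(p^m)
\end{equation}
possibilities for $\beta$ modulo $U_{p'}$. This suffices, because the subgroups
$U_{p'}$ intersect trivially and $|U|\leq n^{\mu+2}$.

Let $P$ be a Sylow $p$-subgroup of $\Gamma$. Every orbit of $P$ on $X$ has length
divisible by $p^m$. Through $\bar\beta$, the group $P$ permutes the set of all left
cosets of all Sylow $p$-subgroups of $G/F$. This set has cardinality prime to $p$,
so there is a fixed coset. Choose one, and write its preimage in $G$ as $yQ$, where
$F\leq Q\leq G$. Then $Q$ has index prime to $p$, and $\bar Q=Q/F_{p'}$ has order
$p^m$.

The $P$-invariant set $Y=\delta^{-1}(yQ)$ is the same for all the charts under
consideration. As $|Y|=p^m|F_{p'}|$, it contains a $P$-orbit $X_p$ of length exactly
$p^m$. We fix such an orbit.

For any of our charts, $\gamma\in P$ acts on $\bar Q$ by
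$q\mapsto y^{-1}\beta(\gamma)(yq)$, and this map lies in $\Hol(\bar Q)$. The
surjection
$$ Y\to\bar Q, \qquad x\mapsto y^{-1}\delta(x)F_{p'}, $$
is $P$-equivariant, with fibres of size $|F_{p'}|$. So every $P$-orbit on $\bar Q$
has length divisible by $p^m$, and $P$ is transitive on $\bar Q$. The restriction
$\delta_p\colon X_p\to\bar Q$ is therefore bijective. Up to a left translation, it
is a chart for the group induced by $P$ on $X_p$. Thus there are at most
$p^mc(p^m)$ possibilities for $\delta_p$, and $\delta_p$ determines the action of
$P$ on $\bar Q$.

Let $J$ be the group generated by the left and right translations of $G$ by elements
of $F_p$. It is a normal subgroup of $H$, contained in $U_p$, of order at most
$p^{2m}$. We claim that $\delta_p$ determines $\beta|_P$ modulo $U_{p'}J$. For this,
we must show that any $u\in U$ acting trivially on $yQ/F_{p'}$ lies in $U_{p'}J$.

By (\ref{comm}), $U_{p'}$ acts trivially on $G/F_{p'}$, so we may assume that
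$u=[a,\sigma]\in U_p$. Then $\sigma$ is trivial on $Q/F_{p'}$. It is also trivial on
$G/F_p$, so it fixes $Q$ pointwise. In particular, it fixes the normal subgroup $F_p$
pointwise, which implies that $\sigma(g)g^{-1}$ centralises $F_p$ for all $g\in G$.
Hence $g\mapsto\sigma(g)g^{-1}$ is a $1$-cocycle $G\to Z(F_p)$. It is trivial on the
subgroup $Q$ of index prime to $p$, so it is a coboundary. Thus $\sigma$ is
conjugation by an element of $Z(F_p)$, and $u\in J$. This proves the claim.

Given $\delta_p$, Lemma \ref{lifting} now leaves at most $|U_p|$ possibilities for
$\beta$ modulo $U_{p'}J$. Each has at most $|J|^d\leq p^{2dm}$ lifts modulo $U_{p'}$,
and (\ref{one-prime}) follows.
\end{proof}

\section{Counting Hopf-Galois structures}\label{counting}

\begin{proof}[Proof of Theorem \ref{main}(i)]
A chart for $\Gamma$ is also a chart for each transitive subgroup of $\Gamma$. To
bound $c(\Gamma,G)$, we may therefore assume, by Theorem \ref{tracey}, that $\Gamma$
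is generated by $\mu+1$ elements.

Fix a series of characteristic subgroups of $G$ with characteristically simple
factors. Every chart is adapted to some refinement of this series. A factor $W$ is a
product of $k\leq\mu$ isomorphic simple groups. It has at most $2^k|W|^k$ series of
normal subgroups if it is abelian, and at most $k^k$ otherwise. In both cases the
number is at most $|W|^{\mu+1}$, so there are at most $n^{\mu+1}$ refinements to
consider. By (\ref{e-c}), Propositions \ref{actions} and \ref{sylow}, and Theorem
\ref{p-case},
$$ e(\Gamma,G)\leq n^{O(\mu^{3/2})}\prod_{p\mid n}
   p^{\frac{2}{27}m_p^3+O(m_p^{11/4})}
   \leq\Pi(n)^{2/27}\,n^{O(\mu^{7/4})}. $$
By Theorem \ref{pyber}, the number of types $G$ is at most
$\Pi(n)^{2/27}n^{O(\mu^{5/3})}$. Summing over them gives the bound for $e(\Gamma)$.
\end{proof}

\begin{remark}
When $n=p^m$, a Sylow $p$-subgroup of $\Gamma$ is transitive. So Theorem
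\ref{main}(i) follows in this case from Theorem \ref{p-case} and Sims' bound alone,
without the classification of finite simple groups.
\end{remark}

\section{Examples attaining the bounds}\label{example}

The following regular subgroups are those attached to algebras with cube zero. In
the commutative case they are the ones used by Childs \cite{Ch15,Ch16}.

Let $s=\lfloor m/3\rfloor$ and $r=m-s$, and put $V=\Fp^r$, $W=\Fp^s$ and
$X=V\times W$. Let $\cG$ be the group of permutations
$$ g(u,z,\alpha)\colon(v,w)\mapsto(v+u,\ w+z+\alpha(v)), $$
where $u\in V$, $z\in W$ and $\alpha\in\Hom(V,W)$. For a bilinear map
$b\colon V\times V\to W$, put
$$ N_b=\{g(u,z,b(u,\cdot))\ :\ u\in V,\ z\in W\}. $$
Thus $N_0$ is the elementary abelian group of translations.

\begin{proposition}\label{lower}
The $N_b$ are distinct regular normal subgroups of $\cG$. For every transitive
subgroup $\Gamma$ of $\cG$ and every $b$, we have
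$$ e(\Gamma,N_b)\geq p^{\frac{2}{27}m^3-m^2}, \qquad
   e(\Gamma)\geq p^{\frac{4}{27}m^3-m^2}. $$
\end{proposition}
\begin{proof}
The map $g(u,z,\alpha)\mapsto(u,\alpha)$ is a homomorphism from $\cG$ onto the
abelian group $V\times\Hom(V,W)$, and $N_b$ is the preimage of the graph of
$u\mapsto b(u,\cdot)$. So the $N_b$ are distinct normal subgroups. They are regular,
since $g(u,z,\alpha)$ takes $(0,0)$ to $(u,z)$. There are $p^{r^2s}$ of them, and
$r^2s\geq\frac{4}{27}m^3-\frac49m^2$.

For any elements $w_{ij}\in W$, let
$$ q(v)=\sum_{i<j}v_iv_jw_{ij}, \qquad b_q(u,v)=q(u+v)-q(u)-q(v). $$
The permutation $(v,w)\mapsto(v,w+q(v))$ conjugates $N_b$ to $N_{b+b_q}$. Distinct
choices of the $w_{ij}$ give distinct $b_q$, so at least $p^{sr(r-1)/2}$ of our
subgroups are isomorphic to $N_b$. Finally,
$sr(r-1)/2\geq\frac{2}{27}m^3-m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For each $p\mid n$, make the above construction with $m=m_p$, and let $X$ be the
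product of the resulting sets. The regular permutation group $\Gamma$ is the product
of the groups $N_0$. It normalises every product of groups $N_b$, one for each prime.
The bounds follow by multiplying those in Proposition \ref{lower}, since
$\prod_pp^{m_p^2}\leq n^\mu$.
\end{proof}

\section{Special cases}\label{special}

\subsection{When the degree is a prime power}

Theorem \ref{main} and Proposition \ref{lower} determine the growth rate for each of
the extensions in \S\ref{example}.

\begin{corollary}
Let $\Gamma$ be a transitive subgroup of $\cG$, and let $G$ be any of the groups
$N_b$. Then
$$ e(\Gamma,G)=p^{\frac{2}{27}m^3+O(m^{11/4})}, \qquad
   e(\Gamma)=p^{\frac{4}{27}m^3+O(m^{11/4})}. $$
\end{corollary}

The case $\Gamma=G=N_0$ of the first formula is the asymptotic of Childs. The second
formula shows that, even on an elementary abelian extension, the proportion of
structures having any one type tends to $0$ as $m\to\infty$. For $\Gamma=\cG$ and
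$m\geq3$, the extension is not normal, and each $N_b$ is a normal complement in
$\Gamma$ to a point stabiliser. So the constant $\frac{4}{27}$ is already attained by
structures which are almost classically Galois in the sense of \cite{GP}.

There is also a consequence for permutation groups.

\begin{corollary}
The largest number of conjugates of $\AGL_m(\Fp)$ in the symmetric group of degree
$p^m$ that have a common transitive subgroup is $p^{\frac{2}{27}m^3+O(m^{11/4})}$.
\end{corollary}
\begin{proof}
Each conjugate is the normaliser of its unique minimal normal subgroup, which is
regular and elementary abelian. The number of conjugates containing $\Gamma$ is
therefore $e(\Gamma,C_p^m)$.
\end{proof}

\subsection{When the Hopf algebra is commutative}

\begin{corollary}
The largest number of Hopf-Galois structures with commutative Hopf algebra on a
separable extension of degree $n$ is $\Pi(n)^{2/27}n^{O(\mu^{7/4})}$.
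\end{corollary}
\begin{proof}
The Hopf algebra is commutative exactly when the type is abelian, and there are at
most $n$ abelian groups of order $n$. Now apply both parts of Theorem \ref{main}.
\end{proof}

\subsection{When only the size of the degree is known}

\begin{corollary}
As $x\to\infty$, the largest number of Hopf-Galois structures on a separable
extension of degree at most $x$ is
$$ x^{(\frac{4}{27}+o(1))(\log_2x)^2}. $$
\end{corollary}
\begin{proof}
For $n\leq x$ we have $\mu\leq\log_2x$ and $\Pi(n)\leq x^{(\log_2x)^2}$, so Theorem
\ref{main}(i) gives the upper bound. For the lower bound, apply Theorem
\ref{main}(ii) to the largest power of $2$ not exceeding $x$.
\end{proof}

\begin{thebibliography}{BML21}

\bibitem[AB19]{AB}
A.~A. Alabdali and N.~P. Byott, \emph{Hopf-Galois structures of squarefree degree},
arXiv:1910.07811.

\bibitem[BM21]{BM}
S.~R. Blackburn and K.~R. McLean, \emph{The enumeration of finite rings},
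arXiv:2107.13215.

\bibitem[BML21]{BML}
N.~P. Byott and I.~Martin-Lyons, \emph{Hopf-Galois structures on non-normal extensions
of degree related to Sophie Germain primes}, arXiv:2102.05759.

\bibitem[Byo96]{unique}
N.~P. Byott, \emph{Uniqueness of Hopf Galois structure for separable field extensions},
Comm. Algebra \textbf{24} (1996), 3217--3228.

\bibitem[Chi15]{Ch15}
L.~N. Childs, \emph{On abelian Hopf Galois structures and finite commutative nilpotent
rings}, New York J. Math. \textbf{21} (2015), 205--229.

\bibitem[Chi16]{Ch16}
L.~N. Childs, \emph{Abelian Hopf Galois structures from almost trivial commutative
nilpotent algebras}, arXiv:1604.05269.

\bibitem[Col08]{Collins}
M.~J. Collins, \emph{Modular analogues of Jordan's theorem for finite linear groups},
J. Reine Angew. Math. \textbf{624} (2008), 143--171.

\bibitem[CrS18]{CrS}
T.~Crespo and M.~Salguero, \emph{Hopf Galois structures on separable field extensions of
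odd prime power degree}, arXiv:1807.11409.

\bibitem[CS69]{CS}
S.~U. Chase and M.~E. Sweedler, \emph{Hopf algebras and Galois theory}, Lecture Notes in
Mathematics, vol.~97, Springer, 1969.

\bibitem[Dar23]{Dar}
A.~Darlington, \emph{Hopf-Galois structures on separable field extensions of degree
$pq$}, arXiv:2303.11229.

\bibitem[DO25]{DOB}
A.~Darlington and E.~O'Brien, \emph{Constructing Hopf-Galois structures and skew bracoids
of small degree}, arXiv:2508.03372.

\bibitem[GP87]{GP}
C.~Greither and B.~Pareigis, \emph{Hopf Galois theory for separable field extensions},
J. Algebra \textbf{106} (1987), 239--258.

\bibitem[Hig60]{Higman}
G.~Higman, \emph{Enumerating $p$-groups. I. Inequalities}, Proc. London Math. Soc. (3)
\textbf{10} (1960), 24--30.

\bibitem[JP11]{JP}
A.~Jaikin-Zapirain and L.~Pyber, \emph{Random generation of finite and profinite groups
and group enumeration}, Ann. of Math. (2) \textbf{173} (2011), 769--814.

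\bibitem[KP70]{KP}
R.~L. Kruse and D.~T. Price, \emph{Enumerating finite rings}, J. London Math. Soc. (2)
\textbf{2} (1970), 149--159.

\bibitem[Poo08]{Poonen}
B.~Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math.
Soc. \textbf{10} (2008), 817--836.

\bibitem[Pyb93]{Pyber}
L.~Pyber, \emph{Enumerating finite groups of given order}, Ann. of Math. (2) \textbf{137}
(1993), 203--220.

\bibitem[Sim65]{Sims}
C.~C. Sims, \emph{Enumerating $p$-groups}, Proc. London Math. Soc. (3) \textbf{15} (1965),
151--166.

\bibitem[SV18]{SV}
A.~Smoktunowicz and L.~Vendramin, \emph{On skew braces (with an appendix by N.~Byott and
L.~Vendramin)}, J. Comb. Algebra \textbf{2} (2018), 47--86.

\bibitem[Tra16]{Tracey}
G.~M. Tracey, \emph{Generating minimally transitive permutation groups}, J. Algebra
\textbf{460} (2016), 380--386.

\bibitem[Wei12]{Weis}
B.~Weisfeiler, \emph{On the size and structure of finite linear groups}, arXiv:1203.1960.

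\end{thebibliography}

\end{document}
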